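\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Rot}{\mathsf{R}}

\title{A periodic waveguide with purely singular continuous spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a connected periodic waveguide in $\R^2$ whose Neumann Laplacian has purely singular continuous spectrum, equal to $[0,\infty)$. It is obtained from a straight strip by attaching rooms, passages and thin channels inside an arbitrarily thin layer. The strip can be replaced by any periodic Lipschitz waveguide. In dimension $d\ge3$ we prove the same for periodic Lipschitz domains with connected exterior, for lattices of periods of every rank. Thus a periodic perturbation of arbitrarily small volume per period can destroy the absolutely continuous spectrum at all energies. The proof combines asymptotic analysis of room-and-passage chains with the synthesis of a reflector whose phase depends on the quasi-momentum in a prescribed way.
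\end{abstract}

\section{Introduction}

This paper concerns the spectral type of the Neumann Laplacian $\HH_\Omega$ on a connected periodic domain $\Omega$. Our basic example is the strip $\R\times(-1,0)$ with the following elements placed $1$-periodically above it:
\begin{itemize}
\item small square \emph{rooms} joined by narrow \emph{passages} into vertical chains,
\item thin horizontal \emph{links} of piecewise constant width, each joining a room to its copy in the next period.
\end{itemize}

Rooms and passages have served to produce unusual Neumann spectra since R.~Courant and D.~Hilbert \cite{CH}. R.~Hempel, L.~Seco and B.~Simon \cite{HSS} used them to prescribe the essential spectrum of a bounded domain, and Simon \cite{S92} found a bounded domain with absolutely continuous spectrum. In the periodic setting G.~Cardone and A.~Khrabustovskyi \cite{CK} attached one room and one passage per period to a thin strip. This opens a spectral gap whose edges are governed by the geometry of the attachments. Their result raises the question of how far periodic attachments of this kind can obstruct the propagation of waves.

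Opening gaps leaves the bands, and on the bands one expects propagating Bloch waves, that is, absolutely continuous spectrum. For Schr\"odinger operators absolute continuity goes back to L.~Thomas \cite{T}. For simply connected planar waveguides with sufficiently regular boundary it was proved by A.~Sobolev and J.~Walthoe \cite{SW} and by E.~Shargorodsky and A.~Sobolev \cite{SS}; see \cite{F} for higher dimensions under a symmetry assumption. The difficulty in these works is to exclude eigenvalues. Singular continuous spectrum is absent for general reasons once the operators on the period cell have compact resolvents \cite{GN,K16}.

Without such compactness little is known. The closest earlier result is due to J.~Kerner, O.~Post, M.~Sabri and M.~T\"aufer \cite{KPST}, who constructed a periodic weighted graph with purely singular continuous spectrum. That graph is not locally finite, and its infinite range permits an irregular dependence of the Floquet operators on the quasi-momentum. For the Laplacian on a domain this dependence is always analytic. Nor is it enough to attach a cavity with singular spectrum to each period, since one must prevent the integration over the quasi-momentum from smoothing the spectral measures. We know of no earlier example of a connected periodic Euclidean domain whose Laplacian has singular continuous spectrum, or has no absolutely continuous spectrum.

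We prove (see Theorems \ref{th1} and \ref{th2}) that both effects occur, on the whole half-line, after a small perturbation of a regular periodic domain. This holds for planar waveguides and, when $d\ge3$, for waveguides, layers and fully periodic media.

The mechanism is as follows. A tiny infinite chain of rooms absorbs the Bloch waves in a given energy range. Seen from the far end of the chain, the domain is then described by one reflection coefficient $r(\lambda,\theta)$, where $\lambda$ is the energy and $\theta$ the quasi-momentum. We cut the chain and terminate it by a system of links whose reflection phase cancels the dependence of $r$ on $\theta$. Most of the spectral mass is then carried by almost flat pieces of bands, hence by a set of energies of small measure. This step is repeated infinitely often, in the spirit of D.~Pearson \cite{P} and Simon \cite{S95}. In the plane, links cannot cross the chains and therefore join neighbouring periods only. The main point is that such links still produce every phase (Lemma \ref{lm-synth}).

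Section \ref{sec2} contains the results and the key lemma, which describes one step of the construction. The theorems are deduced from it in Section \ref{sec3}, and it is proved in Section \ref{sec4}.

\section{Setting of the problem and main results}\label{sec2}

Let $\Gamma=\Z g_1+\dots+\Z g_\nu\subset\R^d$ be a lattice of rank $\nu$. We consider two cases:
\[
\text{(P)}\quad d=2,\ \ \Gamma=\Z\times\{0\};\qquad\qquad \text{(S)}\quad d\ge3,\ \ 1\le\nu\le d .
\]
A \emph{periodic domain} is a connected open $\Gamma$-invariant set $G\subset\R^d$ such that $G/\Gamma$ is relatively compact in $\R^d/\Gamma$. Its Neumann Laplacian $\HH_G$ is the self-adjoint operator in $L_2(G)$ generated by the form $\int_G|\nabla u|^2$ on $H^1(G)$.

\begin{theorem}\label{th1}
In case {\rm(P)} let $\Omega_*$ be a periodic Lipschitz domain, $b_*=\sup\{x_2:x\in\Omega_*\}$ and $\delta>0$. There is a periodic domain $\Omega\supset\Omega_*$, which coincides with $\Omega_*$ outside the layer $|x_2-b_*|<\delta$, such that $\sigma(\HH_\Omega)=[0,\infty)$ and this spectrum is purely singular continuous.
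\end{theorem}

\begin{theorem}\label{th2}
In case {\rm(S)} let $\Omega_*$ be a periodic Lipschitz domain such that $\R^d\setminus\overline{\Omega_*}$ has a $\Gamma$-invariant connected component, and let $\delta>0$. There is a periodic domain $\Omega\supset\Omega_*$ such that $\Omega\setminus\Omega_*$ has volume less than $\delta$ per period, $\sigma(\HH_\Omega)=[0,\infty)$, and this spectrum is purely singular continuous.
\end{theorem}

\begin{remark}
If $\Omega_*$ is a straight strip, the irregularity of the domain we construct is confined to one line. Below any level $x_2=b<\sup_\Omega x_2$ its boundary consists of finitely many horizontal and vertical segments per period. Some irregularity is necessary, because a Lipschitz boundary makes the resolvents on the period cell compact. For Dirichlet conditions they are always compact, so the theorems have no Dirichlet analogue. Our method does not cover simply connected planar waveguides or doubly periodic planar domains.
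\end{remark}

The domain $\Omega$ will be an increasing union of regular domains, and at each step we reserve room for the later ones. A pair $(\Omega,W)$ of disjoint periodic domains is called \emph{admissible} if
\begin{itemize}
\item $\Omega$ is the union of the $\Gamma$-translates of finitely many bounded Lipschitz domains;
\item in suitable Cartesian coordinates $x=(x',x_d)$ there is a small open ball $D$, centred on a hyperplane $x_d=b$, with $D\cap\Omega=D\cap\{x_d<b\}$ and $D\cap W=D\cap\{x_d>b\}$;
\item in case (P) the coordinates are the original ones and $W=\R\times(b,b')$ for some $b'>b$.
\end{itemize}
We call $F=D\cap\{x_d=b\}$ the \emph{roof} and put $\widehat\Omega=\Omega\cup W\cup(F+\Gamma)$. An admissible pair $(\Omega',W')$ \emph{extends} $(\Omega,W)$ if $\Omega\subset\Omega'$ and $\widehat{\Omega'}\subset\widehat\Omega$.

Let $\mu_{G,f}$ be the spectral measure of $f\in L_2(G)$ for $\HH_G$. Functions $f$ are extended by zero to larger domains. We write $\operatorname{dist}$ for the L\'evy--Prokhorov distance, which metrizes weak convergence of finite measures.

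\begin{lemma}\label{lm-key}
Let $(\Omega,W)$ be admissible, let $\mathcal F$ be a finite set of real $L_2$-functions with compact supports in $\Omega$, and let $0<\delta<1/2$. There are an admissible extension $(\Omega',W')$ and an open set $E\subset\R$ of Lebesgue measure $|E|<\delta$ with the following properties.
\begin{itemize}
\item[\rm(i)] $\operatorname{dist}(\mu_{\Omega',f},\mu_{\Omega,f})<\delta$ for $f\in\mathcal F$.
\item[\rm(ii)] For $f\in\mathcal F$ one has $\mu_{\Omega',f}(\R\setminus E)<3\delta$, and every atom of $\mu_{\Omega',f}$ has mass less than $3\delta$.
\item[\rm(iii)] If $G$ is a periodic domain with $\Omega'\subset G\subset\widehat{\Omega'}$ and $\lambda\in[\delta,\delta^{-1}]$, then $|t-\lambda|\le\delta\sqrt{1+t}$ for some $t\in\sigma(\HH_G)$.
\end{itemize}
\end{lemma}

We close the section with some notation. The mean value of $u$ over $S$ is $\langle u\rangle_S$, and
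\[
\q_\lambda[u,v]=\int\big(\nabla u\cdot\nabla\bar v-\lambda u\bar v\big).
\]
For $\theta\in[-\pi,\pi]^\nu$ and $g=\sum n_ig_i$ we set $\theta\cdot g=\sum n_i\theta_i$. The space $H^1_\theta(G)$ consists of the functions with $u(x+g)=e^{\ii\theta\cdot g}u(x)$ and finite $H^1$-norm. For such quasi-periodic functions \emph{all integrals and norms are taken over one period}. The operator $\HH_G^\theta$ is generated by $\q_0$ on $H^1_\theta(G)$. For an admissible pair, $\HH_\Omega^\theta$ has compact resolvent by Rellich's theorem.

Let $f$ be real with compact support, and let $\mu^\theta_{G,f}$ be the spectral measure of $f_\theta=\sum_g e^{-\ii\theta\cdot g}f(\cdot+g)$ for $\HH_G^\theta$. Complex conjugation gives $\mu^{-\theta}_{G,f}=\mu^\theta_{G,f}$. Hence, by the Floquet decomposition \cite{K16}, $\mu_{G,f}$ is the projection to the $\lambda$-axis of the measure
\[
\m_{G,f}(d\lambda\,d\theta)=2(2\pi)^{-\nu}\mu^\theta_{G,f}(d\lambda)\,d\theta\quad\text{on }\R\times\Theta_0,\qquad \Theta_0=(0,\pi)\times(-\pi,\pi)^{\nu-1}.
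\]

\section{Proof of Theorems \ref{th1} and \ref{th2}}\label{sec3}

We start with a standard convergence criterion.

\begin{lemma}\label{lm-conv}
Let $G$ and $G_n$ be periodic domains such that every compact subset of $G$ lies in $G_n$ for large $n$. Suppose that for each $\theta$ and each $u$ in a dense subset of $H^1_\theta(G)$ there are $u_n\in H^1_\theta(G_n)$ with $u_n\to u$ and $\nabla u_n\to\nabla u$ in $L_2$, where functions and gradients are extended by zero. Then $\m_{G_n,f}\to\m_{G,f}$ and $\mu_{G_n,f}\to\mu_{G,f}$ weakly for every real $f$ with compact support in $G$.
\end{lemma}

\begin{proof}
For $t>0$ one has
\[
\int\frac{\mu^\theta_{G_n,f}(d\lambda)}{\lambda+t}=\max_{u\in H^1_\theta(G_n)}\big(2\operatorname{Re}(f_\theta,u)-\q_{-t}[u,u]\big).
\]
The functions $u_n$ show that the lower limit of this quantity is at least the corresponding maximum for $G$. The maximizers are bounded in $H^1$. Along a subsequence they converge weakly on compact subsets of $G$ to an element of $H^1_\theta(G)$, and lower semicontinuity gives the opposite bound for the upper limit. So the Stieltjes transforms converge. As the total masses coincide, $\mu^\theta_{G_n,f}\to\mu^\theta_{G,f}$ weakly. It remains to integrate in $\theta$.
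\end{proof}

We first include $\Omega_*$ in an admissible pair $(\Omega_0,W_0)$. In case (P) we add the translates of a small square centred at a highest boundary point, and take a thin layer above it as $W_0$.

In case (S) take a boundary point $x$ of the invariant exterior component. Near $x$ the domain $\Omega_*$ lies below a Lipschitz graph. Fix a point $y$ slightly above $x$ and join it to the points $y+g_i$ by arcs in the exterior. Add to $\Omega_*$ the translates of a short and very narrow vertical box centred at $x$, which misses these arcs and their translates. Its top contains the roof. The set $W_0$ is a thin exterior neighbourhood of the arcs, of the segment from the roof to $y$, and of their translates. In both cases $\widehat{\Omega_0}\setminus\Omega_*$ can be made as small as the theorems require.

Enumerate the closed balls with rational centres and radii. Given $(\Omega_{j-1},W_{j-1})$, let $\mathcal F_j$ consist of the indicator functions of those among the first $j$ balls that lie in $\Omega_{j-1}$. Lemma \ref{lm-key}, applied with $\mathcal F_j$ and some $\delta_j<2^{-j}$, yields $(\Omega_j,W_j)$ and $E_j$.

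Let $\mathcal O_j$ be the set of finite measures $\mu$ with $\mu(\R\setminus E_j)<3\delta_j$ and all atoms less than $3\delta_j$. It is open, because the mass of a closed set and the largest atom are upper semicontinuous under weak convergence. By (ii), for some $\rho_j>0$ it contains the closed $\rho_j$-neighbourhoods of the measures $\mu_{\Omega_j,f}$, $f\in\mathcal F_j$. At all later steps $i>j$ we require $\delta_i<2^{-i}\rho_j$.

Put $\Omega=\bigcup_j\Omega_j$. This is a periodic domain and $\Omega_j\subset\Omega\subset\widehat{\Omega_j}$ for all $j$. Let $f$ be the indicator function of a rational closed ball in $\Omega$. Then $f\in\mathcal F_j$ for large $j$. Lemma \ref{lm-conv}, with restrictions of $u$ in the role of $u_n$, gives $\mu_{\Omega_j,f}\to\mu_{\Omega,f}$. By (i) we get $\mu_{\Omega,f}\in\mathcal O_j$ for all large $j$. Since $|E_j|\to0$, this measure is singular and has no atoms. Such functions $f$ span a dense subspace of $L_2(\Omega)$, so the spectrum is purely singular continuous. By (iii) it contains every $\lambda>0$. Theorems \ref{th1} and \ref{th2} are proved.

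\section{Proof of Lemma \ref{lm-key}}\label{sec4}

We write $\mu_G$ and $\m_G$ for the sums of $\mu_{G,f}$ and $\m_{G,f}$ over $f\in\mathcal F$. Zero is not an eigenvalue of $\HH_\Omega$, since $\Omega$ is connected and has infinite volume. We can therefore fix $\Lambda>\delta^{-1}$ such that
\begin{equation}\label{mass}
\mu_\Omega(\R\setminus I^\circ)<\delta,\qquad\text{where } I=[\Lambda^{-1},\Lambda],\quad I^\circ=(\Lambda^{-1},\Lambda).
\end{equation}
The domain will be modified finitely many times. Each time Lemma \ref{lm-conv} will show that the spectral measures change as little as we please. This preserves \eqref{mass} and gives (i).

We shall use that traces of $H^1$-functions on flat boundary pieces belong to $L_{2d/(d-1)}$.

\subsection{Choice of the point of attachment}

Eigenfunctions of $\HH_\Omega^\theta$ extend analytically across $F$ by even reflection. None of them vanishes identically on $F$, since its Cauchy data would then be zero.

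\begin{lemma}\label{lm-point}
After passing to an admissible extension, which changes the measures $\mu_{\Omega,f}$ arbitrarily little, one can find $x_0\in F$ with the following property. For all $\theta$ outside a closed null set, no eigenfunction of $\HH_\Omega^\theta$ with eigenvalue at most $\Lambda$ vanishes at $x_0$.
\end{lemma}

\begin{proof}
Let $\xi\in\operatorname{span}\Gamma$ satisfy $\xi\cdot g_i=\theta_i$. The operators $\HH^{t\theta}_\Omega$ are unitarily equivalent to those of the forms $\int|\nabla v+\ii t\xi v|^2$ on periodic functions. Their eigenvalues are given by branches $\lambda(t)$ analytic in $t\in\R$ \cite[Theorem VII.3.9, Remark VII.4.22]{Kato}, and $|\lambda'|\le2|\xi|\sqrt\lambda$. Hence there is $L=L(\Lambda,\Gamma)$ such that every branch which takes a value at most $\Lambda$ on $[0,1]$ satisfies $\lambda(0)<L$.

Suppose that the eigenvalues of $\HH^0_\Omega$ below $L$ are simple. Then no two of these branches are identical, so for almost every $\theta$ the eigenvalues not exceeding $\Lambda$ are simple. Consider the pairs $(\theta,x)$, $x\in F$, such that some eigenfunction with eigenvalue at most $\Lambda$ vanishes at $x$. They form a closed set, by compactness and elliptic regularity. For almost every $\theta$ its section is a finite union of zero sets of non-trivial analytic functions. Fubini's theorem then provides $x_0$.

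It remains to make the eigenvalues $\lambda_1\le\dots\le\lambda_N$ of $\HH^0_\Omega$ below $L$ simple. Enlarging $L$, we assume it is not an eigenvalue. Suppose $\lambda_{i-1}<\lambda_i=\lambda_{i+1}=:\lambda$; note that $\lambda_1=0$ is simple. Let $u_1,u_2,\dots$ be orthonormal eigenfunctions and choose $y\in F$ with $u_i(y)\neq0$. Attach periodically the rod
\[
R_s=y+(-s,s)^{d-1}\times[0,h),
\]
where $h$ is fixed and small, $4h^2L\le1$, and $s\to0$.

Let $\chi\in C_0^\infty(\R^d)$ be equal to $1$ near $[-1,1]^d$. For a finite linear combination $u$ of eigenfunctions, let $u^s$ be $u+(u(y)-u)\chi((x-y)/s)$ in $\Omega$ and $u(y)$ in $R_s$, and likewise in the other periods. This makes sense for any $\theta$, and these functions verify the hypothesis of Lemma \ref{lm-conv}. Moreover, for every $H^1$-function $v$ on the enlarged domain,
\[
L\|v\|^2_{L_2(R_s)}\le\tfrac12\|\nabla v\|^2_{L_2(R_s)}+o(1)\|v\|^2_{H^1(\Omega)} .
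\]
This follows by integrating along the rod and applying the trace and H\"older inequalities on its base. By the min-max principle, the functions $u^s$ and this inequality show that the new eigenvalues satisfy $\lambda_l(s)\to\lambda_l$ for $l\le N$, and $\lambda_{N+1}(s)>L$.

The rod alone has only one Neumann eigenvalue below $L$, so Neumann bracketing gives $\lambda_{i+1}(s)\ge\lambda$. On the other hand, on $\operatorname{span}\{u_1,\dots,u_i\}$ the form
\[
\q_\lambda[u^s,u^s]=\q_\lambda[u,u]-\lambda h(2s)^{d-1}|u(y)|^2+O(s^d)\|u\|^2
\]
is negative definite for small $s$. Hence $\lambda_i(s)<\lambda$, and the number of distinct eigenvalues below $L$ has increased.

Take the new roof on the top of the rod. The new set $W$ is $\R\times(b+h,b')$ in case (P), and $W$ without the closed rods in case (S). At most $N$ such steps complete the proof.
\end{proof}

From now on $\Omega$ is as in Lemma \ref{lm-point}, and $x_0=0$, $b=0$. We fix a compact set $\Theta\subset\Theta_0$ which avoids the exceptional set and satisfies
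\begin{equation}\label{mass2}
\m_\Omega\big(\R\times(\Theta_0\setminus\Theta)\big)<\delta .
\end{equation}
The left-hand side depends only on the norms of the functions $f_\theta$, so it is the same for all larger domains.

\subsection{The infinite chain}

Fix $q\in(0,1)$ with $1-q<\Lambda^{-1}$. For $\lambda\in I$ define $\kappa=\kappa(\lambda)\in(0,\pi)$ by
\[
\lambda=\Lambda(1+q^2-2q\cos\kappa).
\]
For small $\eps>0$ put $\eps_j=\eps q^{2j/d}$, $t_1=0$ and $t_{j+1}=t_j+2\eps_j$. Let $S_j\subset\R^{d-1}$ be the open cube centred at $0$ of measure $\Lambda\eps_j^{d+1}$. The passages and the rooms are
\[
T_j=S_j\times[t_j,t_j+\eps_j],\qquad B_j=\big(-\tfrac{\eps_j}2,\tfrac{\eps_j}2\big)^{d-1}\times(t_j+\eps_j,t_{j+1}),\qquad j\ge1 .
\]
The chain $Y=\bigcup_j(T_j\cup B_j)$ accumulates at a point $z\in D\cap W$. We set $\Omega^\eps=\Omega\cup(Y+\Gamma)$. In this subsection the constants $C$ do not depend on $\eps$, $j$, $\theta$ or $\lambda\in I$.

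For a function $u$ and $j\ge1$ define
\[
a_j=\eps_j^{d/2}\langle u\rangle_{B_j},\qquad e_j=\|\nabla u\|_{L_2(T_j\cup B_j)},\qquad N_j=\|u\|_{H^1(T_j\cup B_j)} ,
\]
and put $a_0=\eps^{d/2}\langle u\rangle_{S_1\times\{0\}}$, $N_0=0$. Let $S$ be a part of a face of $B_j$ of measure at least $C^{-1}\eps_j^{d+1}$. The trace, Poincar\'e and H\"older inequalities give, after rescaling $B_j$ to the unit cube in the first estimate,
\begin{equation}\label{mouth}
\big|\eps_j^{d/2}\langle u\rangle_S-a_j\big|\le C\eps_j^{1/d}e_j,\qquad |a_0|\le C\eps^{1/(2d)}\|u\|_{H^1(\Omega)} .
\end{equation}
Comparing $u$ with its mean over $B_j$ and with its mean over the top of $T_j$, we also get
\begin{equation}\label{L2}
\|u\|_{L_2(B_j)}\le|a_j|+C\eps_je_j,\qquad \|u\|_{L_2(T_j)}\le C\eps_j(|a_j|+e_j).
\end{equation}
Call a function \emph{finite} if it vanishes on $T_j\cup B_j$ for all large $j$. Cutting off linearly on $T_j$ and using \eqref{L2}, we see that finite functions are dense in $H^1_\theta(\Omega^\eps)$.

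Let $\eta_j$ be the continuous function which equals $\eps_j^{-d/2}$ on $B_j$, is linear in $x_d$ on $T_j$ and on $T_{j+1}$, and vanishes elsewhere. The integral $\int\nabla u\cdot\nabla\eta_j$ involves only the means of $u$ over the ends of these two passages. Therefore \eqref{mouth} yields, for any $H^1$-function $u$,
\begin{equation}\label{rec}
\q_\lambda[u,\eta_j]=-\Lambda q\,(a_{j+1}+a_{j-1}-2a_j\cos\kappa)+O\big(\eps_j^{1/d}(N_{j-1}+N_j+N_{j+1})\big).
\end{equation}

A \emph{bounded solution} at $(\lambda,\theta)$ is a $\theta$-quasi-periodic function $u$ on $\Omega^\eps$ which is of class $H^1$ on every truncation of the chain together with $\Omega$, has $\sup_jN_j<\infty$, and satisfies $\q_\lambda[u,v]=0$ for all finite $v\in H^1_\theta(\Omega^\eps)$. Define $X_j=(X_j^+,X_j^-)\in\mathbb C^2$, $j\ge0$, and the matrices $\Rot(t)$ by
\begin{equation}\label{X}
a_j=X_j^++X_j^-,\qquad a_{j+1}=e^{\ii\kappa}X_j^++e^{-\ii\kappa}X_j^-,\qquad \Rot(t)=\operatorname{diag}(e^{\ii t},e^{-\ii t}).
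\end{equation}
The relation $a_{j+1}+a_{j-1}=2a_j\cos\kappa$ means that $X_j=\Rot(\kappa)X_{j-1}$. Summing the errors in \eqref{rec}, we obtain for a bounded solution
\begin{equation}\label{cauchy}
\big|\Rot(-j\kappa)X_j-\Rot(-i\kappa)X_i\big|\le C\eps_i^{1/d}\sup_lN_l,\qquad 0\le i\le j .
\end{equation}
Thus the \emph{amplitude} $A(u)=(A^+,A^-)=\lim_j\Rot(-j\kappa)X_j$ exists.

\begin{lemma}\label{lm-energy}
There is $\rho\in(0,1)$ such that for small $\eps$, every bounded solution and every $j\ge0$,
\begin{equation}\label{energy}
\rho^{2j}\|u\|^2_{H^1(\Omega)}+\sum_{i\ge1}\rho^{2|i-j|}N_i^2\le C\Big(\rho^{2j}\|u\|^2_{L_2(\Omega)}+\sum_{i\ge1}\rho^{2|i-j|}|a_i|^2\Big).
\end{equation}
Moreover $|A^+|=|A^-|$, and $A(u)=0$ if and only if $u\in H^1_\theta(\Omega^\eps)$.
\end{lemma}

\begin{proof}
Let $\rho\ge1/2$. Let $\chi$ equal $\rho^j$ on $\Omega$ and $\rho^{|i-j|}$ on $B_i$, and be linear on the passages. Since $\chi$ decays exponentially, we may test with $\chi^2u$, which gives
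\[
\int\chi^2|\nabla u|^2\le2\lambda\int\chi^2|u|^2+4\int|\nabla\chi|^2|u|^2 .
\]
On $T_i$ one has $|\nabla\chi|\le C(1-\rho)\chi/\eps_i$. After we insert \eqref{L2}, the terms $\rho^{2|i-j|}e_i^2$ appear on the right with the factor $C(\eps^2+(1-\rho)^2)$. They are absorbed when $\rho$ is close to $1$ and $\eps$ is small. This proves \eqref{energy}.

If $A(u)=0$, then $a_j$ decays exponentially by \eqref{cauchy}, and summing \eqref{energy} over $j$ shows that $u\in H^1_\theta(\Omega^\eps)$. The converse holds because $|a_j|\le N_j$.

Finally, test with $u$ cut off linearly on $T_{j+1}$. The imaginary part gives
\[
\eps_{j+1}^{-1}\operatorname{Im}\int_{T_{j+1}}\bar u\,\partial_du=0 .
\]
Write $u=\phi(x_d)+u^\perp$, where $\phi$ is the mean over the cross-section. By the Poincar\'e inequality in $S_{j+1}$, the contribution of $u^\perp$ is at most $C\eps_{j+1}^{-1}\operatorname{diam}(S_{j+1})\,e_{j+1}^2$, which tends to zero. Since $\phi''+\lambda\phi=0$, the quantity $\operatorname{Im}\bar\phi\phi'$ is constant. Expressing it through the end values of $\phi$ and using \eqref{mouth}, we find that the contribution of $\phi$ is
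\[
\Lambda q\operatorname{Im}(\bar a_ja_{j+1})+o(1)=\Lambda q\sin\kappa\,\big(|A^+|^2-|A^-|^2\big)+o(1),\qquad j\to\infty.\qedhere
\]
\end{proof}

For a finite linear combination $u$ of eigenfunctions of $\HH^\theta_\Omega$, let $\tilde u$ be its extension by $u(x',0)(1-x_d/\eps_1)$ to $T_1$ and by zero to the rest of the chain. Then $\|\tilde u\|_{H^1(Y)}=O(\eps^{d/2})$. So Lemma \ref{lm-conv} applies to $\Omega^\eps$ and $\Omega$ as $\eps\to0$.

\begin{lemma}\label{lm-dark}
If $\eps$ is small enough, then for $\theta\in\Theta$ the operator $\HH^\theta_{\Omega^\eps}$ has no eigenvalues in $I$.
\end{lemma}

\begin{proof}
Suppose that along a sequence $\eps\to0$ there are normalized eigenfunctions $u$ with $(\lambda,\theta)\in I\times\Theta$. Put $\mathcal N=\|u\|_{H^1(Y)}$. Since $A(u)=0$, estimates \eqref{cauchy} and \eqref{L2} give
\begin{equation}\label{dark}
|a_0(u)|+\|u\|_{L_2(Y)}\le C\eps^{1/d}\mathcal N .
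\end{equation}
Let $u_*$ be the spectral projection of $u|_\Omega$ for $\HH^\theta_\Omega$ and the interval $[0,2\Lambda]$. By reflection and elliptic regularity, $u_*$ and $\HH^\theta_\Omega u_*$ are uniformly bounded in $C^1$ near $0$.

Put $v=u-\tilde u_*$. On $\Omega$ the functions $v$ and $u_*$ are $\q_\lambda$-orthogonal, and the part of $\q_\lambda[v,v]$ over $\Omega$ is at least $C^{-1}\|v\|^2_{H^1(\Omega)}$. The identity $\q_\lambda[u,v]=0$ therefore implies
\[
\|v\|^2_{H^1(\Omega^\eps)}\le C\|v\|^2_{L_2(Y)}+C\eps^{d/2}\|v\|_{H^1(Y)} .
\]
Together with \eqref{dark} and $\mathcal N\le\|v\|_{H^1(Y)}+C\eps^{d/2}$, this gives $\mathcal N+\|v\|_{H^1(\Omega^\eps)}\le C\eps^{d/2}$. Hence $\|u_*\|\to1$. By \eqref{dark} and \eqref{mouth},
\[
\langle u_*\rangle_{S_1\times\{0\}}=\eps^{-d/2}\big(a_0(u)-a_0(v)\big)\to0 ,
\]
so $u_*(0)\to0$. Testing the equation for $u$ with the extension of $(\HH^\theta_\Omega-\lambda)u_*$, we get $\|(\HH^\theta_\Omega-\lambda)u_*\|\to0$. Along a subsequence $(\lambda,\theta)$ converges in $I\times\Theta$, and $u_*$ converges to a normalized eigenfunction vanishing at $0$. This contradicts the choice of $\Theta$.
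\end{proof}

We now \emph{fix} $\eps$ so small that Lemmas \ref{lm-energy} and \ref{lm-dark} apply, the spectral measures are close to those of $\Omega$, and \eqref{mass} holds for $\Omega^\eps$.

Let $Z$ be the set of $(\lambda,\theta)\in I\times\Theta$ at which a non-zero bounded solution exists. By the two lemmas, the linear map $A$ is injective on bounded solutions and is not onto $\mathbb C^2$. So at each point of $Z$ the solution is unique up to a factor, and the \emph{reflection coefficient}
\[
r(\lambda,\theta)=A^+/A^-,\qquad |r|=1,
\]
is well defined.

The set $Z$ is closed and $r$ is continuous on it. Indeed, take solutions along a convergent sequence in $Z$, normalized by $\max\{\|u\|_{L_2(\Omega)},\sup_{j\ge1}|a_j|\}=1$. By \eqref{energy}, a subsequence converges on every truncation, weakly in $H^1$ and strongly in $L_2$, to a bounded solution. Since \eqref{cauchy} is uniform, the amplitudes converge. For the same reason a zero limit would force $\sup_j|a_j|\to0$, contrary to the normalization.

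\subsection{Synthesis of the reflector}

Put $\Gamma_0=\{(1,0)\}$ and $\ell_{(1,0)}=1$ in case (P). In case (S) put $\Gamma_0=\Gamma\setminus\{0\}$. For each $g\in\Gamma_0$ choose a smooth path from $z$ to $z+g$ whose interior lies in $W\setminus(\overline Y+\Gamma)$ and which approaches both ends from above. Fix a number $\ell_g$ greater than its length. We write $k=\sqrt\lambda$.

By Lemma \ref{lm-dark}, $\m_{\Omega^\eps}(\{\lambda\}\times\Theta)=0$ for every $\lambda\in I$. In view of \eqref{mass} and \eqref{mass2},
\begin{equation}\label{atoms}
\text{all atoms of }\mu_{\Omega^\eps}\text{ are less than }2\delta .
\end{equation}
It also follows that a countable set of energies can be discarded at no cost. The theorems of Lusin and Tietze now give compact sets $K\subset I^\circ$ and $\mathcal C\subset K\times\Theta$ and a real function $\varphi\in C(K\times\Theta)$ such that
\begin{gather}
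\kappa(\lambda)\notin\pi\mathbb Q,\quad \sin(k\ell_g)\ne0\qquad\text{for }\lambda\in K,\ g\in\Gamma_0,\label{K}\\
\m_{\Omega^\eps}\big((\R\times\Theta_0)\setminus\mathcal C\big)<3\delta,\qquad r\,e^{2\ii\varphi}=1\ \text{ on }\mathcal C\cap Z.\label{C}
\end{gather}

A \emph{link} is a vector $g\in\Gamma_0$ together with a positive step function $w$ on $[0,\ell_g]$. Let $M_w(\lambda)$ be the matrix which maps $(f,wf')(0)$ to $(f,wf')(\ell_g)$ for solutions of $(wf')'+\lambda wf=0$, and let $b_w(\lambda)$ be its upper right entry. We only allow links with $b_w\ne0$ on $K$. Then there is exactly one solution with $f(0)=1$, $f(\ell_g)=e^{\ii\theta\cdot g}$. For every $h$ with the same end values, integration by parts gives
\begin{equation}\label{V}
\int_0^{\ell_g}w\,(f'\bar h'-\lambda f\bar h)=\frac{\operatorname{tr}M_w(\lambda)-2\cos(\theta\cdot g)}{b_w(\lambda)}=:\Lambda q\,V_w(\lambda,\theta).
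\end{equation}
Note that $V_{\tau w}=\tau V_w$ for $\tau>0$.

\begin{lemma}\label{lm-cone}
For each $g\in\Gamma_0$, finite sums of functions $1/b_w$ are dense in $C(K,\R)$.
\end{lemma}

\begin{proof}
The closure of the set of these sums is a convex cone. Let $w$ take alternately the values $1$ and $R$ on the first $2i$ intervals of length $h$, and the value $1$ on the rest of $[0,\ell_g]$. Multiplying the transfer matrices of the intervals, we get
\[
b_w=(-R\sin^2kh)^i\,k^{-1}\sin\big(k(\ell_g-2ih)\big)+O(R^{i-1}),\qquad R\to\infty .
\]
Let $R\to\infty$ and then $h\to0$. By \eqref{K}, the cone contains $(-\lambda)^{-i}\,k/\sin(k\ell_g)$ for all $i\ge0$.

It thus suffices to show that the closed convex cone generated by the functions $(-\lambda)^{-i}$, $i\ge0$, is all of $C(K,\R)$. This is a known property of polynomials with non-negative coefficients (cf.\ \cite{NW}), and the proof is short. The cone is closed under multiplication. For $0<t<\Lambda^{-1}$ it contains $(1-t/\lambda)^N-1$, which tends to $-1$ uniformly. So it is an algebra, and the Weierstrass theorem applies.
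\end{proof}

A \emph{load} consists of sites $1,\dots,m$, each carrying a finite, possibly empty, list of links. Let $V_i$ be the sum of the functions $V_w$ at site $i$, and consider the recurrence
\begin{equation}\label{load}
\alpha_{i+1}+\alpha_{i-1}=(2\cos\kappa+V_i)\,\alpha_i,\qquad 1\le i\le m .
\end{equation}
In the coordinates \eqref{X}, its transfer matrix from $(\alpha_0,\alpha_1)$ to $(\alpha_m,\alpha_{m+1})$ is
\[
\mathsf M(\lambda,\theta)=\mathsf M_m\cdots\mathsf M_1,\qquad
\mathsf M_i=\left(1+\frac{V_i}{2\ii\sin\kappa}\begin{pmatrix}1&1\\-1&-1\end{pmatrix}\right)\Rot(\kappa).
\]

\begin{lemma}\label{lm-synth}
For every real $\varphi\in C(K\times\Theta)$ and every $\gamma>0$ there are a load and a real $\psi\in C(K)$ such that
\begin{equation}\label{synth}
\big\|\mathsf M(\lambda,\theta)-\Rot\big(\varphi(\lambda,\theta)+\psi(\lambda)\big)\big\|<\gamma\quad\text{on }K\times\Theta .
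\end{equation}
\end{lemma}

\begin{proof}
Let $\mathcal S$ be the set of those $\varphi$ for which this is possible for all $\gamma>0$. It is closed and contains all continuous functions of $\lambda$ alone. It is also closed under addition, since loads can be placed one after another. Fix $g\in\Gamma_0$ and write $y=\cos(\theta\cdot g)$. We claim that
\begin{equation}\label{claim}
f(\lambda)\,y^l\in\mathcal S\qquad\text{for all }f\in C(K,\R),\ l\ge0 .
\end{equation}
This is enough. In both cases (P) and (S), the span of the powers of $\cos(\theta\cdot g)$, $g\in\Gamma_0$, is the algebra of even trigonometric polynomials. That algebra separates the points of $\Theta_0$, so the Stone--Weierstrass theorem applies.

Let $l\ge1$ and assume \eqref{claim} for smaller exponents. Let $V=v(\lambda)+a(\lambda)y$ be a finite sum of functions $V_w$ with the given $g$. Consider a block of $p$ sites, in which the first carries $\tau V$ and the others carry no links. Its transfer matrix is $\Rot(p\kappa)+O(\tau)$. It has determinant $1$ and trace $2\cos\Phi_p(\lambda,\tau V)$, where
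\[
\cos\Phi_p(\lambda,x)=\cos p\kappa+x\,\frac{\sin p\kappa}{2\sin\kappa},\qquad \Phi_p(\lambda,0)=p\kappa .
\]
By \eqref{K}, $\sin p\kappa$ is bounded away from zero on $K$. Hence, for small $x$, the function $\Phi_p(\lambda,x)=\sum_ih_{p,i}(\lambda)x^i$ is real and analytic in $x$, uniformly on $K$. For the same reason the transfer matrix is conjugate to $\Rot(\Phi_p(\lambda,\tau V))$ by a matrix $1+O(\tau)$. So $N$ such blocks have the transfer matrix
\[
\Rot\big(N\Phi_p(\lambda,\tau V)\big)+O(\tau),
\]
with an error uniform in $N$. Choose $\tau=N^{-1/l}$. Then
\[
N\Phi_p(\lambda,\tau V)=P_N(\lambda,y)+h_{p,l}(\lambda)\,a(\lambda)^ly^l+O(N^{-1/l}),
\]
where $P_N$ is a polynomial in $y$ of degree less than $l$ with coefficients in $C(K,\R)$. By the induction hypothesis $-P_N\in\mathcal S$. We append a load which realizes $-P_N$ with accuracy $1/N$ and let $N\to\infty$. This shows that $h_{p,l}\,a^ly^l\in\mathcal S$. By Lemma \ref{lm-cone}, the same holds for every $a\in C(K,\R)$.

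It remains to examine the coefficient
\[
h_{p,l}=\frac{\operatorname{sgn}(\sin p\kappa)}{l!}\Big(\frac{\sin p\kappa}{2\sin\kappa}\Big)^l\arccos^{(l)}(\cos p\kappa).
\]
The function $\arcsin=\pi/2-\arccos$ is odd, and all its odd Taylor coefficients are positive. So for odd $l$ the coefficient $h_{p,l}$ never vanishes, and \eqref{claim} follows. For even $l$ it has the sign of $-\sin2p\kappa$. As $\kappa/\pi$ is irrational, at each point of $K$ both signs occur for suitable $p$. Splitting $f$ into its positive and negative parts and using a partition of unity, we write $f$ as a finite sum of functions $h_{p,l}\,a^l$ with continuous $a$. This proves \eqref{claim}.
\end{proof}

We apply the lemma to the function $\varphi$ from \eqref{C} with $\gamma=\delta/(2\Lambda)$. We fix the resulting load and extend $\psi$ continuously to $I$.

\subsection{The terminated chain}

For large $n$ we define a domain $G_n$. Keep $\Omega$ and the passages and rooms with $j\le n+m$. For each link $(g,w)$ at site $i$, put $j=n+i$ and join a lateral face of $B_j$ to a lateral face of $B_j+g$ by a tube. Its centre line is a smooth curve of length $\ell_g+o(1)$ and curvature $O(\eps_n^{-1})$, straight and perpendicular to the faces near its ends. We parametrize it by $t\in[0,\ell_g]$ with constant speed. The normal cross-section at $t$ is a ball of $(d-1)$-dimensional measure $\eps_j^dw(t)$. Everything is repeated periodically. The radii of the tubes are $O(\eps_n^{d/(d-1)})=o(\eps_n)$.

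Let us check that the tubes can be placed disjointly in $W$. In case (P) the centre lines are horizontal segments at different fixed relative heights of the rooms. The new reserved set $W_n'$ is the part of $W$ above the last room.

In case (S) choose an arc from $z$ to $z+g$ for each link, and a spare arc for each of $g_1,\dots,g_\nu$, all with interiors in $W\setminus(\overline Y+\Gamma)$. Since $d\ge3$, we may assume that their images in $\R^d/\Gamma$ are simple and disjoint except at $z$, where they end in different straight upward rays. Inserting small coils, we make the length of each link arc equal to $\ell_g$. After magnification by $\eps_n^{-1}$ about $z$, the rooms $B_{n+i}$ do not depend on $n$. In this magnified picture we replace, once and for all, the initial piece of each ray of a link by an arc ending on its room. The new curves are taken disjoint from each other, from the spare rays, from the rooms, and from the axis of the chain up to $z$. This gives centre lines with the required properties, and the tubes are disjoint for large $n$. The set $W_n'$ is a thin exterior neighbourhood of the spare arcs, of the segment from the last room to $z$, and of their translates.

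In both cases $(G_n,W'_n)$ is an admissible extension of $(\Omega,W)$, with the roof on the top of $B_{n+m}$. Since finite functions are dense, Lemma \ref{lm-conv} gives
\begin{equation}\label{convn}
\m_{G_n,f}\to\m_{\Omega^\eps,f}\quad\text{weakly as }n\to\infty,\qquad f\in\mathcal F .
\end{equation}
Define a continuous real function $\omega$ on $I$ and open sets $E_n$ by
\[
e^{\ii\omega}=\frac{q-e^{-\ii\kappa}}{e^{\ii\kappa}-q},\qquad
E_n=\big\{\lambda\in I^\circ:\ |e^{\ii(2n\kappa+2\psi-\omega)}-1|<3\gamma\big\}.
\]
The essential feature of $E_n$ is that it does not involve $\theta$.

\begin{lemma}\label{lm-flat}
There are an open neighbourhood $U$ of $\mathcal C$ in $I^\circ\times\Theta_0$ and $n_0\in\mathbb N$ with the following property. If $n\ge n_0$, $(\lambda,\theta)\in U$ and $\lambda$ is an eigenvalue of $\HH^\theta_{G_n}$, then $\lambda\in E_n$.
\end{lemma}

\begin{proof}
Otherwise, along a sequence $n\to\infty$, there are eigenfunctions $u_n$ with $\lambda_n\notin E_n$ and $(\lambda_n,\theta_n)\to(\lambda,\theta)\in\mathcal C$. Normalize them by
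\begin{equation}\label{norm}
\max\Big\{\|u_n\|_{L_2(\Omega)},\ \max_{1\le j\le n+m}|a_j(u_n)|,\ \|u_n\|_{L_2(\text{tubes})}\Big\}=1 .
\end{equation}
We repeat the proof of \eqref{energy}, giving $\chi$ on each tube the constant value it has on the corresponding room. It shows that $\|u_n\|_{H^1(\Omega)}$, all $N_j(u_n)$, and the $H^1$-norms over the tubes are bounded uniformly in $n$ and $j$. No tubes are attached to the first $n$ rooms, so \eqref{cauchy} holds for $j\le n$.

Passing to a subsequence, we may assume that $u_n$ converges on every truncation, weakly in $H^1$ and strongly in $L_2$, to a bounded solution $u$ at $(\lambda,\theta)$. We may also assume that $e^{\ii n\kappa(\lambda_n)}\to e^{\ii\beta}$, and that $a_{n+i}(u_n)\to\alpha_i$ for $0\le i\le m$. By \eqref{cauchy},
\begin{equation}\label{enter}
X_n(u_n)\to\Rot(\beta)A(u).
\end{equation}

Consider the tube of a link $(g,w)$ at site $i$, and let $j=n+i$. We pass to the limit in it by the usual argument for thin domains (cf.\ \cite{HR,KZ}). Use a parallel normal frame along the centre line and rescale the cross-section by $\eps_j^{d/(d-1)}$. The tube becomes a fixed Lipschitz domain, with coordinates $(t,\zeta)$, whose cross-section at $t$ has measure $w(t)$. The product of the radius and the curvature tends to zero. Hence, for $f_n=\eps_j^{d/2}u_n$, the integrals of $|u_n|^2$ and $|\nabla u_n|^2$ become
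\[
\int|f_n|^2\qquad\text{and}\qquad\int\big(|\partial_tf_n|^2+\eps_j^{-2d/(d-1)}|\nabla_\zeta f_n|^2\big),
\]
up to coefficients which tend to $1$ uniformly. So a subsequence of $f_n$ converges, weakly in $H^1$ and strongly in $L_2$, to a function $f(t)$. By \eqref{mouth}, $f(0)=\alpha_i$ and $f(\ell_g)=e^{\ii\theta\cdot g}\alpha_i$. Test functions which depend only on $t$ and vanish at the ends give $(wf')'+\lambda wf=0$.

Now test with $\eta_j$, extended quasi-periodically and interpolated linearly in $t$ on the tubes of site $i$. By \eqref{rec} and \eqref{V}, the limit is the recurrence \eqref{load}. At the last room the upper passage is missing, which amounts to setting $\alpha_{m+1}=q\alpha_m$. In the coordinates \eqref{X} this condition reads $X^+=e^{\ii\omega}X^-$. Therefore, by \eqref{enter},
\begin{equation}\label{line}
\mathsf M(\lambda,\theta)\,\Rot(\beta)A(u)\in\{X\in\mathbb C^2:\ X^+=e^{\ii\omega}X^-\}.
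\end{equation}

Suppose that $u=0$. Then $\max_{j\le n+1}|a_j(u_n)|\to0$ by \eqref{cauchy}. Hence all $\alpha_i$ vanish by \eqref{load}, and all limits $f$ vanish because $b_w(\lambda)\ne0$. This contradicts \eqref{norm}.

Thus $(\lambda,\theta)\in\mathcal C\cap Z$, and $A(u)$ is a non-zero multiple of $(r,1)$. By \eqref{synth} and \eqref{line},
\[
\big|r\,e^{2\ii(\varphi+\psi+\beta)}-e^{\ii\omega}\big|\le2\gamma .
\]
Here $re^{2\ii\varphi}=1$ by \eqref{C}. Since $\psi$ and $\omega$ are continuous, $\lambda_n\in E_n$ for large $n$, a contradiction.
\end{proof}

\subsection{End of the proof}

We take $(\Omega',W')=(G_n,W_n')$ and $E=E_n$ with $n$ large. Property (i) follows from \eqref{convn} and the previous choices.

Since $\kappa$ is a diffeomorphism, the Riemann--Lebesgue lemma gives $\int_Ie^{\ii l(2n\kappa+2\psi-\omega)}d\lambda\to0$ for every integer $l\neq0$. So the phase $2n\kappa+2\psi-\omega$ becomes equidistributed modulo $2\pi$, and
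\[
\limsup_{n\to\infty}|E_n|\le\tfrac32\gamma\,|I|<\delta .
\]
The operators $\HH^\theta_{G_n}$ have discrete spectrum, so Lemma \ref{lm-flat} gives $\mu_{G_n}(E_n)\ge\m_{G_n}(U)$. As $U$ is open, \eqref{convn} implies $\liminf_n\m_{G_n}(U)\ge\m_{\Omega^\eps}(\mathcal C)$. The total masses coincide, and \eqref{C} yields $\mu_{G_n}(\R\setminus E_n)<3\delta$ for large $n$. The bound on the atoms follows from \eqref{atoms} and \eqref{convn}. This proves (ii).

Finally, let $G$ and $\lambda$ be as in (iii), so that $\lambda\in I$. Consider, on one copy of the chain only, the function
\[
u=\sum_{j=2}^ne^{\ii j\kappa}\eta_j .
\]
It vanishes near the new roof, hence belongs to $H^1(G)$, and $\|u\|^2_{L_2(G)}\ge n-1$. For $v\in H^1(G)$ we compute $\q_\lambda[v,u]$ by \eqref{rec}. The main terms cancel, except those containing $a_1,a_2,a_n,a_{n+1}$, and the errors are summable. Thus $|\q_\lambda[v,u]|\le C\|v\|_{H^1(G)}$, with $C$ independent of $n$, $\lambda$ and $G$. By the spectral theorem,
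\[
\min_{t\in\sigma(\HH_G)}\frac{|t-\lambda|}{\sqrt{1+t}}\le\frac{C}{\sqrt{n-1}} ,
\]
which is less than $\delta$ for large $n$. This gives (iii), and Lemma \ref{lm-key} is proved.

\end{document}
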